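\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\rk}{rk}
\newcommand{\fBr}{\widehat{\Br}}

\title{The ramification needed to lift a twisted K3 surface}
\author{Claude}
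\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bragg proved that a K3 surface in characteristic $p$ lifts to some discrete valuation ring of characteristic 0 together with a polarization and a class in $\H^2(X,\mu_n)$. We determine the rings over which this is possible. They are those whose ramification index reaches an explicit threshold, which is $1$, $2$ or $p+1$. More generally, for any finite collection of line bundles and flat cohomology classes we give a necessary and sufficient condition for a lift to exist, and we show that the least ramification index of a lift is $1$ or $p^j+1$ for an explicit $j\leq 10$. As an application, we find which finite subgroups of the Brauer group lift. In particular, every twisted K3 surface lifts over the Witt vectors.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and put $W=W(k)$. By a \emph{twisted K3 surface} we mean a K3 surface $X$ over $k$ with a class $\alpha_{\Br}\in\Br(X)$. Suppose that $\alpha\in\H^2(X,\mu_n)$ maps to $\alpha_{\Br}$ and that $L$ is ample. Bragg \cite[Theorem 1.1]{Bra} proved that $(X,\alpha,L)$ lifts over some DVR of characteristic 0. We will determine over which ones. Throughout, $R$ denotes a complete DVR of characteristic 0 with residue field $k$, and $e(R)$ is the valuation of $p$ in $R$.

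\begin{theorem}\label{thm:triple}
For every triple $(X,\alpha,L)$ as above there is an integer $e_0\in\{1,2,p+1\}$ such that the triple lifts over $R$ if and only if $e(R)\geq e_0$. All three values occur for every $p$. The twisted K3 surface $(X,\alpha_{\Br})$ always has a projective lift over $W$.
\end{theorem}

The formula for $e_0$ is a special case of a result for any number of classes. A \emph{datum} on $X$ is a tuple $D=(V,\alpha_1,\dots,\alpha_r)$, where $V\subset\Pic(X)$ is a subgroup containing an ample class and $\alpha_i\in\H^2(X,\mu_{n_i})$. It \emph{lifts over $R$} if $X$ has a lift over $R$ to which $V$ and all the $\alpha_i$ extend. The Kummer map $\partial$ and the $p$-primary parts of the $\alpha_i$ give a homomorphism
\begin{equation}\label{eq:A}
(V\otimes\Q_p/\Z_p)\oplus\bigoplus_i\Z_p/n_i\Z_p\to\H^2(X,\mu_{p^\infty}).
\end{equation}
Let $A$ be its image and put
\[
E=A[p]\subset\H^2(X,\mu_p).
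\]
We have $\dim E\leq\rk V+r$. For example, if $V$ is saturated and all $n_i=p$, then $E$ is spanned by $\partial V$ and the $\alpha_i$. We call $D$ \emph{primitive} if \eqref{eq:A} is injective.

Suppose that $X$ is supersingular with Artin invariant $\sigma$. The group $\H^2(X,\mu_p)$ carries a natural $\F_p$-valued quadratic form $q$ with $q(\partial L)=L^2/2$. Its radical $U$ is isomorphic to the additive group of $k$, and $\partial L\in U$ if and only if $L\in p\Pic(X)^\vee$ (Lemma \ref{lem:ss}). We set
\[
j=\dim_{\F_p}(E\cap U)-\sigma.
\]
Any finite quadratic space $E$ over $\F_p$ is the orthogonal sum of a space with the zero form, of $a(E)$ hyperbolic planes, and of an anisotropic space of dimension $\delta(E)\leq2$. We call
\[
\wid(E)=\dim E-a(E)
\]
its \emph{width}. It is the least number of hyperbolic planes in whose sum $E$ embeds. Thus $\wid(E)\leq 11$ means that $E$ embeds in the reduction of the K3 lattice modulo $p$.

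\begin{theorem}\label{thm:main}
Let $D$ be a datum on a K3 surface $X$ over $k$.
\begin{enumerate}
\item If $X$ has finite height, or if $X$ is supersingular and $j<0$, then $D$ lifts over $W$.
\end{enumerate}
Suppose that $X$ is supersingular and $j\geq0$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The datum $D$ lifts over some $R$ if and only if $\wid(E)\leq 11$. In that case the least possible value of $e(R)$ is $p^j+1$.
\item If $\wid(E)\leq10$, then $D$ lifts over $R$ if and only if $e(R)\geq p^j+1$.
\item Suppose that $\wid(E)=11$ and $(p,\delta(E))\neq(2,1)$. Let $\Gamma$ be the additive monoid $\Z_{\geq0}$ if $\delta(E)=2$, the monoid $2\Z_{\geq0}$ if $\delta(E)=1$, and the monoid generated by $p+1,\dots,p^j+1$ if $\delta(E)=0$. Then $D$ lifts over $R$ if $e(R)\in p^j+1+\Gamma$. The converse holds if $D$ is primitive.
\end{enumerate}
\end{theorem}

For a triple we have $\dim E\leq 2$. So $e_0=p+1$ if $\sigma=1$ and $\dim(E\cap U)=2$, $e_0=2$ if $\dim(E\cap U)=\sigma$, and $e_0=1$ otherwise. In general every $j\leq 10$ with $j\geq0$ occurs for a datum which lifts. Every datum with $\rk V+r\leq11$ lifts, and this is sharp, since $\wid(E)=\dim E$ when $\sigma=10$.

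Parts (1) and (2) cover all data in all characteristics. The list of all possible rings $R$ is left incomplete only in width 11, when $D$ is not primitive or $(p,\delta(E))=(2,1)$. In the latter case the answer can depend on more than $e(R)$ (Remark \ref{rem:two}).

\begin{corollary}\label{cor:Brauer}
Let $G\subset\Br(X)$ be a finite subgroup. The following are equivalent.
\begin{enumerate}
\item All elements of $G$ extend to one projective lift of $X$ over some $R$.
\item All elements of $G$ extend to one projective lift of $X$ over $W$.
\item Either $X$ has finite height, or $X$ is supersingular and $|G|\leq p^{20-\sigma}$.
\end{enumerate}
\end{corollary}

For one line bundle and no twist, lifts were constructed by Deligne \cite{Del}, and Ogus \cite[\S2]{Ogu} showed for odd $p$ that $W[\sqrt p]$ suffices. Several line bundles were treated by Lieblich--Olsson \cite{LO} in rank at most 10 and by Lieblich--Maulik \cite{LM} in finite height. Bragg \cite[\S7.1]{Bra} lifts one class $\alpha$ together with a saturated $V$ if $X$ has finite height, if $\rk V\leq9$, or if $\rk V\leq10$ and $p\nmid n$. See also Bragg--Brakkee--V\'arilly-Alvarado \cite{BBV}. In the supersingular case these results come from flatness of a moduli space and do not control $R$. Sufficient conditions for a lift over $W$ are given in \cite[\S6]{Bra}. In the other direction, Bragg \cite{Bra2} showed that a K3 surface with a normal crossings divisor fails to lift over $W_2(k)$ when the Hodge classes of the components satisfy an unexpected linear relation. We know of no earlier determination of the ramification beyond these cases.

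Our proof is local. Following Artin \cite{Art}, we view the obstruction to deforming a class $\alpha$ as a point $f_\alpha$ of the formal Brauer group of the universal deformation. The main step is to compute it for $\alpha\in U\cong k$. Up to terms of higher order,
\[
f_\alpha= P_0(\alpha)\,p+P_1(\alpha)\,v_1+P_2(\alpha)\,v_2+\cdots,
\]
where the $P_i$ form a basis of the additive polynomials, $v_1,\dots,v_{\sigma-1}$ are coordinates, and $v_{\sigma+i}$ is an explicit form of degree $p^i+1$. A lift over $R$ thus produces a nonzero additive polynomial which vanishes on the classes in $U$ that lift. If there are many such classes, its degree is large, and this forces $p$ to be divisible in $R$ by a form of high degree. Conversely, we construct lifts by solving the leading equations and applying Hensel's lemma.

The computation uses the $F$-zip of $X$, in the sense of Moonen--Wedhorn \cite{MW}, and the splitting of Deligne--Illusie \cite{DI}. Related computations in equal characteristic occur in Ogus's work on height strata \cite{Ogu2} and in the study of decay of special endomorphisms \cite{MST,JSY}. The group $U$ goes back to Artin \cite{Art}, and is described by semilinear algebra in Bragg--Lieblich \cite{BL}.

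\vspace{.3cm}
\noindent\textbf{Summary:} In \S\ref{sec:equations} we attach equations to a datum. In \S\ref{sec:dR} we describe $\H^2(X,\mu_p)$ inside de Rham cohomology. In \S\ref{sec:forms}, which is pure algebra, we study the forms of degree $p^i+1$. We compute $f_\alpha$ in \S\ref{sec:normal} and prove the theorems in \S\ref{sec:lifting}.

\vspace{.3cm}
\noindent\textbf{Conventions:} Cohomology of $\mu_n$ is flat cohomology. Other sheaves are on the small \'etale site of $X$, and two-term complexes are in degrees 0 and 1. Since $\H^1(X,\mu_n)=0$ for all $n$, we have $\H^2(X,\mu_{p^a})=\H^2(X,\mu_{p^\infty})[p^a]$. For a quadratic form $q$ we write $(x,y)=q(x+y)-q(x)-q(y)$. A vector or subspace is \emph{isotropic} if $q$ vanishes identically on it, and the \emph{radical} consists of the isotropic vectors orthogonal to everything.

\section{Equations for deformations of flat cohomology classes}\label{sec:equations}

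All local rings in this section are complete noetherian $W$-algebras with residue field $k$. The universal deformation ring of $X$ is a power series ring in 20 variables over $W$ \cite{Del}. Let $(S,\m)$ be a power series ring over it in finitely many variables, possibly none. We call such a ring \emph{versal}.

For a local $S$-algebra $C$, let $X_C$ be the induced formal deformation, $\G_C$ its sheaf of units, and $\mathbf K_C$ the kernel of $\G_C\to\G_k$. The sheaf $\mathbf K_C$ is a limit of successive extensions of $\sO_X$, so $\H^1(X,\mathbf K_C)=\H^3(X,\mathbf K_C)=0$. By Artin--Mazur \cite[II.2]{AM}, the functor
\[
\fBr(C)=\H^2(X,\mathbf K_C)
\]
is a smooth one-dimensional formal group over $S$. We fix a coordinate $s$. Then $\fBr(C)$ is the maximal ideal of $C$, and multiplication by $n$ is a series $[n](s)=ns+\cdots\in S[[s]]$.

Put $\H^2(X_C,\mu_n)=\H^2(X,[\G_C\xrightarrow{n}\G_C])$. For Artinian $C$ this is flat cohomology. If an ample line bundle deforms to $X_R$, then $X_R$ and its line bundles algebraize. So does every compatible system of classes in $\H^2(-,\mu_n)$ on its Artinian truncations \cite[\S2.2]{Bra}. Hence a datum lifts over $R$ if and only if it does so formally.

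A line bundle $L$ on $X$ deforms to $X_C$ if and only if its boundary $f_L\in\fBr(S)$ vanishes in $C$. For flat classes we have the following.

\begin{lemma}\label{lem:equation}
For $\alpha\in\H^2(X,\mu_n)$ there is an element $f_\alpha\in\fBr(S)$ such that the lifts of $\alpha$ to $\H^2(X_C,\mu_n)$ correspond, functorially in $C$, to the solutions $s\in\fBr(C)$ of $[n](s)=f_\alpha$.
\end{lemma}
\begin{proof}
Put $\mathscr P(C)=\H^2(X,[\G_C\xrightarrow{n}\G_k])$. The vanishing statements above give exact sequences
\[
0\to\fBr(C)\to\mathscr P(C)\to\H^2(X,\mu_n)\to0,\qquad
0\to\H^2(X_C,\mu_n)\to\mathscr P(C)\to\fBr(C).
\]
We choose the sign of the last map so that the composite $\fBr(C)\to\fBr(C)$ is $[n]$. Choose a preimage of $\alpha$ in $\mathscr P(S)$ and let $f_\alpha$ be its image in $\fBr(S)$.
\end{proof}

We call any $f_\alpha$ obtained in this way an \emph{equation} for $\alpha$. The equations for $\alpha$ form a coset of $[n]\fBr(S)$ which depends additively on $\alpha$. One of $\pm f_L$ is an equation for $\partial L$. If $m$ divides $n$, an equation for $\alpha$ is also an equation for its image under the surjection $\mu_n\to\mu_m$. Finally, by \cite[\S3.1]{Bra}, for $n=p$ the linear term of $f_\alpha$ modulo $p$ is, up to a nonzero scalar, the map
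\begin{equation}\label{eq:linear}
\dlog(\alpha)\cup-:\H^1(X,T_X)\to\H^2(X,\sO_X)
\end{equation}
applied to the Kodaira--Spencer class.

\begin{lemma}\label{lem:reduction}
Let $D$ be a datum and let $E_0\subset E$ be a subspace. There is a basis of $E$ containing a basis of $E_0$, and an equation for each basis element, such that $D$ lifts over $R$ whenever some local map $S\to R$ kills all these equations.
\end{lemma}
\begin{proof}
The prime-to-$p$ parts of the $\alpha_i$ lift to every deformation by Lemma \ref{lem:equation}. Let $V'$ be the saturation of $V$. The group $A$ is the direct sum of $V'\otimes\Q_p/\Z_p$ and of finitely many cyclic groups, generated by classes $\gamma_i\in\H^2(X,\mu_{p^{a_i}})$ of order $p^{a_i}>1$. Consider the $f_L$ for $L$ in a basis of $V'$, and equations $f_{\gamma_i}$. If they all vanish in $R$, then $V'$ and the $\gamma_i$ lift, and so does $D$. Up to sign they are equations for the classes $\partial L$ and $p^{a_i-1}\gamma_i$, which form a basis of $E$. Applying a matrix in $\mathrm{SL}_{\dim E}(\Z)$ to them, using the group law of $\fBr$, does not change their common zeros. Up to scalars, every basis of $E$ is reached in this way.
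\end{proof}

\section{De Rham cohomology and the dlog map}\label{sec:dR}

\subsection{A semilinear description of flat cohomology}
The module $\H^2_{\dR}(X_S/S)$ is free of rank 22, and cup product is a perfect pairing on it which is horizontal for the Gauss--Manin connection $\nabla$. The following lemma is needed only for $p=2$.

\begin{lemma}\label{lem:even}
The function $q(x)=(x,x)/2$ on $\H^2_{\dR}(X_S/S)$ takes values in $S$.
\end{lemma}
\begin{proof}
Let $p=2$. Let $\mathbf C$ be the completed algebraic closure of $W[1/2]$, and consider a classical point $S\to\sO_{\mathbf C}$ of the open polydisc attached to $S$. The $\Z_2$-cohomology groups of the rigid generic fibers form local systems on this polydisc \cite[Theorem 10.5.1]{SW}. Some fiber is a projective K3 surface \cite{Del}, so the \'etale cup product on $\H^2$ is even for every fiber. The crystalline cohomology of $X$ is torsion free. By \cite[Theorems 14.1, 14.3 and 14.5]{BMS}, the $A_{\inf}$-cohomology ring of $X_{\sO_{\mathbf C}}$ is therefore finite free, and its base changes to $W(\mathbf C^\flat)$ and to $\sO_{\mathbf C}$ are \'etale and de Rham cohomology. As $A_{\inf}/2\to\mathbf C^\flat$ is injective, the de Rham cup product is even. Thus $(x,x)/2\in S[1/2]$ is bounded by 1 on the polydisc, and so lies in $S$.
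\end{proof}

Put $S_0=S/p$ and $H=\H^2_{\dR}(X_{S_0}/S_0)$. We recall some standard facts \cite[\S2]{Del}, \cite[\S1]{Ogu}. The Hodge and conjugate filtrations have the form $S_0\omega\subset\omega^\perp$ and $S_0\eta\subset\eta^\perp$. We take $\eta$ to be the image under Frobenius of a generator of $\H^2(\sO)$. The inverse Cartier operator is a $p$-linear map
\[
\varphi:\omega^\perp/S_0\omega\to\eta^\perp/S_0\eta
\]
whose linearization is bijective. The vector $\eta$ and the values of $\varphi$ are horizontal. At the closed point, $\nabla\omega$ maps the tangent space of $S_0$ onto the fiber of $\omega^\perp/S_0\omega$.

For a Frobenius lift on $S$, the crystalline Frobenius $F$ multiplies $q$ by $p^2$, and $\varphi$ is induced by $F/p$ \cite[Theorem 8.26]{BO}. Hence for all $p$ we have $q(\omega)=q(\eta)=0$ and $q(\varphi x)=q(x)^p$.

Choose isotropic vectors $\omega',\eta'$ with $(\omega,\omega')=(\eta,\eta')=1$. Let $\Phi:H\to H$ be the $p$-linear map which sends $\omega$ to $\eta$ and $\omega'$ to $\eta'$, and which is given on their orthogonal complement by
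\[
\langle\omega,\omega'\rangle^\perp\cong\omega^\perp/S_0\omega\xrightarrow{\varphi}\eta^\perp/S_0\eta\cong\langle\eta,\eta'\rangle^\perp.
\]
Then $q(\Phi x)=q(x)^p$, and the linearization of $\Phi$ is bijective. Since $S_0$ is strictly henselian, $H=H^\Phi\otimes_{\F_p}S_0$, where the fixed vectors $H^\Phi$ form a nondegenerate quadratic space over $\F_p$.

For an Artinian local $S_0$-algebra $C$, let $\G'_C$ be the sheaf of units on the Frobenius twist $X_C^{(p)}$. The relative Frobenius gives a map $\G'_C\to\G_C$.

\begin{proposition}\label{prop:zip}
The map $\dlog$ identifies $\H^2(X,[\G'_C\to\G_C])$ with
\[
\mathscr G(C)=\{x\in H\otimes_{S_0} C:\ \Phi x-x\in C\eta\ \text{ and }\ (x,\omega)=0\}.
\]
In particular $\H^2(X,\mu_p)=\mathscr G(k)$.
\end{proposition}
\begin{proof}
By \cite[Lemma 2.1]{AMi} there is an exact sequence
\[
1\to\G'_C\to\G_C\xrightarrow{\dlog}Z\Omega^1_{X_C/C}\to\Omega^1_{X_C^{(p)}/C}\to0,
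\]
in which the last map is the difference between the Cartier operator and pullback along $X_C^{(p)}\to X_C$. The last sheaf has no global sections. Since $\H^1(\sO)=0$, the group $\H^1(Z\Omega^1)$ is the kernel of $\H^2(\tau_{\leq1}\Omega^\bullet)\to\H^2(\sO)$, which is $\eta^\perp\cap\omega^\perp$. So the group in question consists of the $x\in\eta^\perp\cap\omega^\perp$ with $\varphi x\equiv x$ modulo $\eta$. It remains to note that the conditions defining $\mathscr G(C)$ imply $(x,\eta)=(\Phi x,\Phi\omega)=0$.
\end{proof}

\subsection{The closed fiber}
Write $H_0,\omega_0,\eta_0$ for the reductions modulo $\m$, and $x_\alpha\in H_0$ for the class of $\alpha\in\H^2(X,\mu_p)$. Let $Z\subset H_0$ be the smallest $\Phi$-stable subspace containing $\omega_0$, and put $l=\dim Z$.

\begin{lemma}\label{lem:line}
There is a basis $\epsilon_1,\dots,\epsilon_l$ of $Z$, with $\epsilon_1=\eta_0$ and $\epsilon_l\in k\omega_0$, such that the solutions in $Z$ of $\Phi x-x\in k\eta_0$ are the vectors
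\[
x(u)=\sum_{i=1}^lu^{p^{i-1}}\epsilon_i,\qquad u\in k.
\]
Moreover $\Phi x(u)-x(u)=y(u)\eta_0$, where $y(u)=-u+\cdots$ is an additive polynomial of degree $p^l$.
\end{lemma}
\begin{proof}
Put $e_i=\Phi^i\omega_0$ for $i\in\Z$. Any $l$ consecutive $e_i$ form a basis of $Z$. Let $\lambda_i$ be the linear form on $Z$ which kills $e_{i+1-l},\dots,e_{i-1}$ and takes the value 1 on $e_i$. Then $\lambda_{i+1}(\Phi x)=\lambda_i(x)^p$. The forms $\lambda_1,\dots,\lambda_l$ are triangular with respect to $e_1,\dots,e_l$, so they have a dual basis $\epsilon_1,\dots,\epsilon_l$. We have $\epsilon_1=e_1$ and $\epsilon_l\in ke_0$. The condition $\Phi x-x\in k\epsilon_1$ says that $\lambda_{i+1}(x)=\lambda_i(x)^p$ for $1\leq i<l$. Finally, $y(u)=-u+\sum_iu^{p^i}\lambda_1(\Phi\epsilon_i)$ and $\lambda_1(\Phi\epsilon_l)\neq0$.
\end{proof}

\begin{lemma}\label{lem:ss}
Suppose that $X$ is supersingular. Then $Z$ is isotropic of dimension $\sigma$. Chern classes identify $N=\Pic(X)/p\Pic(X)^\vee$ with $(Z^\perp/Z)^\Phi$, and this is a nondegenerate nonsplit quadratic space of dimension $22-2\sigma$. There is an exact sequence
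\[
0\to U\to\H^2(X,\mu_p)\to N\to0,\qquad U=\{x(u):u\in k\}.
\]
The form $q(\alpha)=q(x_\alpha)$ is pulled back from $N$, so its radical is $U$.
\end{lemma}
\begin{proof}
The lattice $\Pic(X)$ has rank 22, and $N_0=p\Pic(X)^\vee/p\Pic(X)$ has dimension $2\sigma$. Let $c:\Pic(X)\otimes k\to H_0$ be the Chern class map and let $\phi$ be the Frobenius of the second factor. By \cite[3.12]{Ogu}, as recalled for all $p$ in \cite[\S6.1]{Bra}, there is a subspace $K$ of dimension $\sigma$ such that
\[
\ker c=\phi K,\qquad c(K)=k\omega_0,\qquad\sum_{i\geq0}\phi^iK=N_0\otimes k.
\]
We have $\Phi c\equiv c\phi$ modulo $\eta_0$, and $\eta_0$ is orthogonal to the image of $c$. For dimension reasons the orthogonal complement of that image is $c(N_0\otimes k)$. It follows that $Z=c(N_0\otimes k)$, that $Z^\perp$ is the image of $c$, and that $N=(Z^\perp/Z)^\Phi$. The form $q$ is additive on $N_0\otimes k$ and vanishes on every $\phi^iK$, so $Z$ is isotropic. That $N$ is nonsplit is part of the classification of supersingular K3 lattices \cite[\S3]{Ogu}, \cite[\S1]{RS}.

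If $x\in\mathscr G(k)$, then $(x,\Phi^{i+1}\omega_0)=(\Phi x,\Phi^{i+1}\omega_0)=(x,\Phi^i\omega_0)^p$. So $x\in Z^\perp$, and its image in $Z^\perp/Z$ is fixed by $\Phi$. Every $x(u)$ is orthogonal to $\omega_0$. This gives the exact sequence.
\end{proof}

\begin{proposition}\label{prop:independent}
Let $E\subset\H^2(X,\mu_p)$ be a finite subgroup. Suppose that $X$ has finite height, or that $X$ is supersingular and $\dim(E\cap U)<\sigma$. Then the quotient of $S$ by equations for a basis of $E$ is formally smooth over $W$, of codimension $\dim E$.
\end{proposition}
\begin{proof}
Let $E_0=\{\alpha\in E:x_\alpha\in Z\}$. We claim that $\dim E_0<l$. In the supersingular case this is the hypothesis. In finite height the group $\H^2(X,\mu_p)$ is finite \cite[\S7]{Bra}, so the additive polynomial $(x(u),\omega_0)$ is nonzero. Its degree is less than $p^l$, and the claim follows.

By Lemma \ref{lem:line} and the nonvanishing of the Moore determinant, $E_0\otimes k\to Z/k\omega_0$ is injective. So is $(E/E_0)\otimes k\to H_0/Z$, since $E/E_0$ embeds in $(H_0/Z)^\Phi$. Thus $E\otimes k$ embeds in $\omega_0^\perp/k\omega_0=\H^1(X,\Omega^1_X)$. By \eqref{eq:linear} and Serre duality, the equations have independent linear terms modulo $p$.
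\end{proof}

We also need the obstruction to lifting a class modulo $p^2$.

\begin{lemma}\label{lem:W2}
Fix a lift of $X$ over $W_2(k)$, and let $o(\alpha)\in\H^2(X,\sO_X)\cong k$ be the obstruction to lifting $\alpha\in\H^2(X,\mu_p)$. There is a linear form $\lambda$ on $\eta_0^\perp$ with $\lambda(\eta_0)\neq0$ such that $o(\alpha)^p=\lambda(x_\alpha)$ for all $\alpha$.
\end{lemma}
\begin{proof}
We compute with \v Cech cochains for affine \'etale covers, as we may by \cite[III.2.17]{Mil}. Choose local Frobenius lifts $F_i$. Define $p$-linear maps $\zeta_i=p^{-1}F_i^*:\Omega^1_X\to Z\Omega^1_X$ and $h_{ij}:\Omega^1_X\to\sO_X$, the latter by $F_j^*g-F_i^*g=p\,h_{ij}(dg)$. By \cite[\S2]{DI}, the rule
\[
(\theta_{ij})\mapsto(\zeta_i\theta_{ij},\,h_{ij}\theta_{jk})
\]
defines a $p$-linear map $\psi:\H^1(X,\Omega^1_X)\to\eta_0^\perp$ lifting $\varphi$. Hence $\eta_0^\perp=k\eta_0\oplus\operatorname{im}\psi$.

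Represent $\alpha\in\H^1(X,\G_k/\G_k^p)$ by the reductions of units $u_{ij}$ on the lift. Then
\[
u_{ij}u_{jk}u_{ik}^{-1}=a_{ijk}^p(1+pc_{ijk}),
\]
and $(c_{ijk})$ represents $o(\alpha)$ up to sign. Put $\theta_{ij}=\dlog u_{ij}$ and write $F_i^*u_{ij}=u_{ij}^p(1+p\gamma_{ij})$. Then $\zeta_i\theta_{ij}=\theta_{ij}+d\gamma_{ij}$. Applying $F_i^*$ to the displayed equation gives
\[
h_{ij}\theta_{jk}=\gamma_{ij}+\gamma_{jk}-\gamma_{ik}-c_{ijk}^p.
\]
So $x_\alpha-\psi([\theta])$ is the class of $(0,c_{ijk}^p)$. This is a fixed nonzero multiple of $o(\alpha)^p\eta_0$. We take for $\lambda$ a suitable multiple of the projection to $k\eta_0$.
\end{proof}

\section{Quadratic forms and their Frobenius twists}\label{sec:forms}

Let $Y$ be a finite quadratic space over $\F_p$, possibly degenerate, and put $\rho(Y)=a(Y)+\delta(Y)$. This is the codimension of a maximal isotropic subspace. It is also the width of the quotient of $Y$ by its radical.

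\begin{lemma}\label{lem:width}
Let $X$ be supersingular, let $E\subset\H^2(X,\mu_p)$ be a finite subgroup, and let $Y\subset N$ be the orthogonal complement of its image. Then
\[
\wid(E)=12+\dim(E\cap U)-\sigma-\rho(Y).
\]
Moreover $\delta(Y)=2-\delta(E)$.
\end{lemma}
\begin{proof}
Let $B\subset N$ be the image, so that $\wid(E)=\dim(E\cap U)+\wid(B)$. We show that $\wid(B)+\rho(B^\perp)=n+1$ for any subspace $B$ of a nondegenerate nonsplit space of dimension $2n$. We may split off the hyperbolic planes of $B$, and then pass to $B_0^\perp/B_0$, where $B_0$ is the radical of $B$. Each operation lowers $\wid(B)$ and $n$ by the same amount and preserves $a(B^\perp)$ and $\delta(B^\perp)$. So we may assume that $B$ is anisotropic. Then $\wid(B)=\delta(B)$, $a(B^\perp)=n-1$ and $\delta(B^\perp)=2-\delta(B)$.
\end{proof}

For an $\F_p$-algebra $C$ and $t\in Y\otimes C$, let $t^{(i)}$ be the image of $t$ under the $i$th power of the Frobenius of $C$. Define forms on $Y$ by
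\[
b_0(t)=q(t),\qquad b_i(t)=(t,t^{(i)})\quad(i\geq1).
\]
The form $b_i$ has degree $p^i+1$, and its differential at $t$ is $(t^{(i)},-)$. These are the classical invariants of finite orthogonal groups (see e.g.\ \cite{CSW}), which also define Deligne--Lusztig varieties of Coxeter type. We claim no novelty for the next two lemmas, but include proofs valid for all $p$.

\begin{lemma}\label{lem:ideal}
Put $\rho=\rho(Y)$. For $i\geq\rho$, the form $b_i$ is a combination of $b_0,\dots,b_{\rho-1}$ whose coefficients are polynomials without constant term.
\end{lemma}
\begin{proof}
By pullback we may assume that $Y$ is a sum of $\rho$ hyperbolic planes. If $b_0,\dots,b_{\rho-1}$ vanish at $t\in Y\otimes k$, then $t,\dots,t^{(\rho-1)}$ span an isotropic subspace $M$. If they are dependent, then $M$ is defined over $\F_p$. Otherwise $M$ and $M^{(1)}$ are maximal isotropic subspaces in the same family which meet in codimension at most 1, so again $M=M^{(1)}$. The zero set of $b_0,\dots,b_{\rho-1}$ is therefore the union of the rational maximal isotropic subspaces. It has codimension $\rho$, and the $\rho$ differentials are independent at its generic points. The ideal thus defines a reduced complete intersection, and so it contains every $b_i$. We conclude by homogeneity.
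\end{proof}

We call $(Y,j)$ \emph{exceptional} if $p=2$, $j=0$ and $\rho(Y)=\delta(Y)=1$.

\begin{lemma}\label{lem:point}
Suppose that $0\leq j<\rho(Y)$ and that $(Y,j)$ is not exceptional. There is a point $\tau\in Y\otimes k$ at which $b_0,\dots,b_{j-1}$ vanish, $b_j$ does not, and $db_0,\dots,db_j$ are independent.
\end{lemma}
\begin{proof}
If $j=0$, then $q$ and its bilinear form are nonzero, and a general $\tau$ works. Let $j\geq1$. Say that $\tau$ has \emph{level} $i$ if $b_i$ is the first form not vanishing at $\tau$. At a point of level $i\geq1$ the differentials $db_0,\dots,db_i$ are independent. Indeed, if $db_m$ is the last one occurring in a relation, we get a contradiction by evaluating the relation on $\tau^{(m-i)}$.

The common zero set of all the $b_i$ is the union of the rational isotropic subspaces, and has codimension $\rho(Y)>j$. So there is a point of some finite level $i\geq j$. The map $(b_0,\dots,b_j)$ is smooth there, hence open nearby, and so there is a point of level $j$.
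\end{proof}

We will need to know which orders of vanishing the $b_i$ can have along an arc.

\begin{definition}
An integer $\nu$ is \emph{$j$-admissible} for $Y$ if the following holds. For every power series ring $C$ over $k$ and all $\gamma_0,\dots,\gamma_j\in C[[\pi]]$ with $\gamma_j$ a unit, there is $t\in Y\otimes\pi C[[\pi]]$ such that
\[
b_i(t)=\pi^\nu\gamma_i\quad(i\leq j),\qquad b_i(t)\equiv0\bmod\pi^{\nu+1}\quad(i>j).
\]
\end{definition}

\begin{lemma}\label{lem:admissible}
Suppose that $0\leq j<\rho(Y)$ and that $(Y,j)$ is not exceptional. Every positive multiple of $p^j+1$ is $j$-admissible. If $j+1<\rho(Y)$, then so is every $\nu$ with $p^j+1<\nu\leq p^{j+1}$.
\end{lemma}
\begin{proof}
For $t=\pi^m\tau$ the equations become $b_i(\tau)=\pi^{\nu-m(p^i+1)}\gamma_i$ for $i\leq j$. If $\nu=m(p^j+1)$, a scalar multiple of the point of Lemma \ref{lem:point} solves them over $k$. In the second case we take $m=1$ and use the point of Lemma \ref{lem:point} for $j+1$. In both cases Hensel's lemma applies, and the conditions for $i>j$ hold for reasons of degree.
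\end{proof}

Now let $j=\rho(Y)-1\geq0$. Put $\Gamma(Y)=\Z_{\geq0}$ if $\delta(Y)=0$. Otherwise let $\Gamma(Y)$ be the monoid generated by the $p^i+1$ with $\delta(Y)-1\leq i\leq j$. The next result is used only for Theorem \ref{thm:main}(4).

\begin{proposition}\label{prop:extremal}
Let $j=\rho(Y)-1\geq0$.
\begin{enumerate}
\item Let $t\in Y\otimes\pi k[[\pi]]$. If $b_j(t)$ has valuation $\nu<\infty$ and every $b_i(t)$ has valuation at least $\nu$, then $\nu\in p^j+1+\Gamma(Y)$.
\item If $(p,\delta(Y))\neq(2,1)$, then every $\nu\in p^j+1+\Gamma(Y)$ is $j$-admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that the radical of $Y$ is zero, and we use induction on $j$. Both parts rest on the following computation. Write $Y=M\oplus Y'\oplus M'$, where $M$ and $M'$ are nonzero dual isotropic subspaces orthogonal to $Y'$. Put $j'=j-\dim M=\rho(Y')-1$. Let $z_0\in M\otimes k$ lie in no proper rational subspace. Consider $\tau=z+t'+\pi^{\nu'}w$, where $\nu'>0$, $z\equiv z_0$ and $t'\equiv0$ modulo $\pi$, and $b_i(t')=\pi^{\nu'}\gamma_i'$ for all $i$. By Lemma \ref{lem:ideal}, $\gamma_i'\equiv0$ modulo $\pi$ for $i>j'$. We have
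\[
\pi^{-\nu'}b_i(\tau)\equiv(z_0^{(i)},w)+\gamma_i'\mod\pi.
\]
For $0\leq i\leq j$, the right sides define a linear map $\Lambda$ of $(w,\gamma'_0,\dots,\gamma'_{j'})$ with values in $k^{j+1}$. Any $\dim M$ consecutive $z_0^{(i)}$ form a basis of $M\otimes k$. Hence $\Lambda$ is bijective, and if $j'\geq0$, then $\Lambda^{-1}(0,\dots,0,1)$ has $\gamma'_{j'}\neq0$.

(1) Write $t=\pi^m\tau$, where $\tau$ has nonzero reduction $z_0$. Then $b_j(\tau)$ has valuation $\nu'=\nu-m(p^j+1)$, and $b_i(\tau)$ has larger valuation for $i<j$. If $\nu'=0$ or $\delta(Y)=0$ we are done. Otherwise all $b_i(z_0)$ vanish by Lemma \ref{lem:ideal}, so the smallest rational subspace $M$ containing $z_0$ is isotropic, and $j'\geq0$. Decompose $\tau$ accordingly. Apply the computation above with the least valuation of the $M'$-component and of the $b_i(t')$ as exponent. Since $\Lambda$ is injective, this exponent equals $\nu'$. The last property of $\Lambda$ then shows that $b_{j'}(t')$ has valuation $\nu'$. By induction $\nu'\in\Gamma(Y')\subset\Gamma(Y)$.

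(2) By Lemma \ref{lem:admissible} we may assume that $\nu=m(p^j+1)+\nu'$ with $m,\nu'>0$. If $\delta(Y)=0$, take $Y'=0$. Otherwise we can choose $m$ and a decomposition of $Y$ so that $\nu'\in p^{j'}+1+\Gamma(Y')$. Choose $z=z_0$ as above, and put $(w_0,c_0,\dots,c_{j'})=\Lambda^{-1}(0,\dots,0,\gamma_j(0))$. Adjoin $j+1$ variables $T_0,\dots,T_j$ to $C$. By induction there is $t'$ with $b_i(t')=\pi^{\nu'}(c_i+T_i)$ for $i\leq j'$. Let $w-w_0$ have the remaining variables as coordinates. The equations
\[
\pi^{-\nu'}b_i(\tau)=\pi^{m(p^j-p^i)}\gamma_i\qquad(0\leq i\leq j)
\]
hold at the closed point, where their Jacobian in the $T_i$ is $\Lambda$. So they can be solved for the $T_i$ in the maximal ideal of $C[[\pi]]$. We take $t=\pi^m\tau$. The conditions for $i>j$ follow from Lemma \ref{lem:ideal}.
\end{proof}

\section{The equations at a supersingular K3 surface}\label{sec:normal}

Let $X$ be supersingular and let $S$ be versal. Let $B\subset\H^2(X,\mu_p)$ be a subgroup with $B\cap U=0$, and let $Y\subset N$ be the orthogonal complement of its image. Let $S'$ be the quotient of $S$ by equations for a basis of $B$. It is formally smooth over $W$ by Proposition \ref{prop:independent}. We write $\m$ also for the maximal ideals of quotients of $S$. We fix coordinates on $Y$ and homogeneous lifts of the $b_i$ with integer coefficients.

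\begin{theorem}\label{thm:normal}
There are isomorphisms $U\cong k$ and
\[
S'\cong W[[t,v_1,\dots,v_{\sigma-1},\xi]],
\]
where $t$ stands for the coordinates on $Y$ and $\xi$ for finitely many further variables, and there are additive polynomials $P_0,P_1,\ldots\in k[s]$, with the following properties. Put $v_0=p$ and $v_{\sigma+i}=b_i(t)$ for $i\geq0$, and let $I=(v_0,v_1,\dots)\subset S'$.
\begin{enumerate}
\item For $n\geq\sigma-1$, the polynomials $P_0,\dots,P_n$ form a basis of the additive polynomials of degree at most $p^n$. Only $P_0$ has a nonzero linear term.
\item Every equation $f_\alpha$ for a class $\alpha\in U$ lies in $I$, and
\[
f_\alpha=\sum_{i\geq0}P_i(\alpha)v_i\quad\text{in }I/\m I.
\]
\item The coefficients of $[p](s)$ lie in $I$. For every nonzero linear form $\chi:I/\m I\to k$, the series $\chi([p](s))$ and the polynomial $\sum_i\chi(v_i)P_i(s)$ vanish to the same order at $s=0$.
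\end{enumerate}
\end{theorem}

The sums are finite, since $v_i\in\m I$ for large $i$ by the Artin--Rees lemma.

\begin{proof}
\emph{Step 1: the choice of $\Phi$.} Put $S_0'=S'/p$. The basis elements of $B$ deform over $S_0'$. Their de Rham classes $x_1,\dots,x_b\in H\otimes S_0'$ are orthogonal to $\omega$ and $\eta$ and satisfy $\varphi x_i\equiv x_i$ modulo $\eta$. They are horizontal, because $\dlog$ factors through absolute de Rham cohomology over $k$.

Call $x\in H$ \emph{horizontal at the origin} if $\nabla x\equiv0$ modulo $\m$. Every vector in $H_0$ has such a lift, unique modulo $\m^2$. Lift the $x_i$ to vectors in $H$ with this property. Their reductions are independent modulo $Z$. We can therefore choose $\omega'$ and $\eta'$ orthogonal to the $x_i$, with $(\omega,\omega')=(\eta,\eta')=1$ and with $\eta'$ horizontal at the origin. Subtracting $q(\omega')\omega$ and $q(\eta')\eta$ makes them isotropic. They remain orthogonal to the $x_i$ over $S'_0$, and $\eta'$ remains horizontal at the origin.

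The resulting $\Phi$ fixes the $x_i$ over $S_0'$. Moreover all its values are horizontal at the origin. This is clear for $\eta$ and $\eta'$. If $x\in\langle\omega,\omega'\rangle^\perp$, then $\nabla\Phi x$ is a multiple of $\eta$ and is orthogonal to $\eta'$ modulo $\m$, so it vanishes modulo $\m$. In particular, the elements of $H^\Phi$ are horizontal at the origin.

\emph{Step 2: coordinates.} Identify $H^\Phi$ with $H_0^\Phi$. By Lemma \ref{lem:ss} we can write
\[
H^\Phi=Z^\Phi\oplus N\oplus Z',
\]
where $Z'$ is isotropic and dual to $Z^\Phi$, and $N$ is orthogonal to both and contains the fixed vectors given by the $x_i$. Write accordingly $\omega=z+t+w$. Then $z\equiv\omega_0$ and $t\equiv w\equiv0$ modulo $\m$, and
\begin{equation}\label{eq:quadric}
(z,w)+b_0(t)=0.
\end{equation}
With the basis $\epsilon_i$ of Lemma \ref{lem:line}, put $v_i=(\epsilon_i,w)$ for $1\leq i<\sigma$, and put $v_{\sigma+i}=b_i(t)$.

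By Step 1, the derivative of $\omega$ at the origin in the trivialization $H=H^\Phi\otimes S_0$ is $\nabla\omega$. It therefore maps the tangent space onto $\omega_0^\perp/Z$. So the coordinates of $t$ and $v_1,\dots,v_{\sigma-1}$ are part of a regular system of parameters of $S_0$. Over $S_0'$ we have $(x_i,t)=(x_i,\omega)=0$. Comparing dimensions, we see that $S_0'$ is defined by the condition $t\in Y$. Lifting parameters gives the coordinates on $S'$.

Let $J=(v_1,v_2,\dots)\subset S_0$. Since $\epsilon_1,\dots,\epsilon_{\sigma-1},z$ is a basis of $Z\otimes_k S_0$, equation \eqref{eq:quadric} shows that $J$ contains the coordinates of $w$. The ideal $J$ is not principal. Indeed, $N$ contains an anisotropic plane. Its two isotropic lines over $k$ are conjugate, so $b_0$ and $b_1$ have no common zero on it other than 0. Thus $J$ has height at least 2.

\emph{Step 3: the equations of $\mathscr G$.} Identify $U$ with $k$ by $x_\alpha=x(\alpha^p)$, and put $y_\alpha=y(\alpha^p)$. For $y$ in the maximal ideal of a local $S_0$-algebra, the equation $\Phi x-x=(y_\alpha+y)\eta$ has a unique solution lifting $x_\alpha$. If $\widetilde x_\alpha\in H$ is the solution for $y=0$, then the general one is
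\[
\widetilde x_\alpha-\sum_{i\geq1}y^{p^{i-1}}\Phi^i\omega.
\]
So the deformations of $x_\alpha$ in $\mathscr G$ are prorepresented by $S_0[[y]]/(g_\alpha-G(y))$, where
\[
g_\alpha=(\widetilde x_\alpha,\omega),\qquad G(y)=\sum_{i\geq1}(\omega,\Phi^i\omega)\,y^{p^{i-1}}.
\]
The components of $\widetilde x_\alpha$ in $N$ and $Z'$ are $-\sum_{i\geq1} y_\alpha^{p^{i-1}}t^{(i)}$ and $-\sum_{i\geq1} y_\alpha^{p^{i-1}}w^{(i)}$. Hence $g_\alpha$ and the coefficients of $G$ lie in $J$, and modulo $\m J$ we have
\begin{equation}\label{eq:g}
g_\alpha\equiv(x_\alpha,w)-\sum_{i\geq1}y_\alpha^{p^{i-1}}b_i(t),\qquad
(\omega,\Phi^i\omega)\equiv(\Phi^i\omega_0,w)+b_i(t).
\end{equation}
Write $\epsilon_\sigma=c\,\omega_0$. By \eqref{eq:quadric}, $(\epsilon_\sigma,w)\equiv-cv_\sigma$. Thus $g_\alpha\equiv\sum_{i\geq1}P_i(\alpha)v_i$, where
\[
P_i=s^{p^i}\ \ (1\leq i<\sigma),\qquad P_\sigma=-cs^{p^\sigma},\qquad P_{\sigma+i}=-y(s^p)^{p^{i-1}}\ \ (i\geq1).
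\]
Each $P_i$ has degree $p^i$ and no linear term. In particular the $g_\alpha$ span $J/\m J$. As a power series in $u$ we have $x(u)=-\sum_{i\geq1}y(u)^{p^{i-1}}\Phi^i\omega_0$, so \eqref{eq:g} also gives
\begin{equation}\label{eq:G}
\sum_{i\geq1}P_i(s)v_i=-G(y(s^p))\quad\text{in }(J/\m J)[[s]].
\end{equation}

\emph{Step 4: comparison with $f_\alpha$.} Over $S_0$, the $p$th power map factors as $\G_C\to\G'_C\to\G_C$. The first map is induced by the Frobenius of $C$. This gives a factorization $[p](s)=\mathrm V(s^p)$, with $\mathrm V\in S_0[[s]]$ induced by the second map. The proof of Lemma \ref{lem:equation} applies to the complex $[\G'_C\to\G_C]$, compatibly with the map from $[\G_C\xrightarrow{p}\G_C]$ which is the identity in degree 1. Together with Proposition \ref{prop:zip}, it yields an isomorphism of $S_0$-algebras
\[
S_0[[s]]/(f_\alpha-\mathrm V(s))\cong S_0[[y]]/(g_\alpha-G(y)).
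\]
Both relations vanish modulo $\m$, as $X$ is supersingular. So the isomorphism lifts to an isomorphism $s\mapsto\psi_\alpha(y)$ of the power series rings, and
\begin{equation}\label{eq:compare}
f_\alpha-\mathrm V(\psi_\alpha(y))=(\text{unit})\cdot(g_\alpha-G(y)).
\end{equation}
Taking $\alpha=0$ and $f_0=0$, we see that the coefficients of $\mathrm V$ lie in $J$. Taking $y=0$, we then see that $f_\alpha\in J$ and that $f_\alpha=c_\alpha g_\alpha$ in $J/\m J$ for some $c_\alpha\in k^\times$.

Both $f_\alpha$ and $g_\alpha$ are additive functions of $\alpha$ with values in $J/\m J$. Hence $c_\alpha=c_{\alpha+\beta}=c_\beta$ whenever $g_\alpha$ and $g_\beta$ are linearly independent. The $g_\alpha$ span $J/\m J$, which has dimension at least 2, so we can take $c_\alpha$ independent of $\alpha$. After multiplying the $P_i$ by this constant we have $f_\alpha=\sum_{i\geq1}P_i(\alpha)v_i$ in $J/\m J$.

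\emph{Step 5: the coefficient of $p$.} Now pass to $S'$. By Step 4, $f_\alpha$ and the coefficients of $[p]$ lie in $I$, and the formula in (2) holds for some function $P_0:U\to k$. The point $S'\to W_2(k)$ at which all the variables vanish kills $\m I$ and all $v_i$ with $i\geq1$. So $P_0(\alpha)$ is the obstruction to lifting $\alpha$ at this point. By Lemmas \ref{lem:line} and \ref{lem:W2},
\[
P_0(s)=\sum_{i=1}^{\sigma}\lambda(\epsilon_i)^{1/p}s^{p^{i-1}},\qquad\lambda(\epsilon_1)\neq0.
\]
This proves (1) and (2). In (3), if $\chi(p)\neq0$, then both orders of vanishing are 1. If $\chi(p)=0$, then $\chi$ induces a form on $J/\m J$. By \eqref{eq:compare} for $\alpha=0$, the series $\chi(\mathrm V)$ and $\chi(G)$ have the same order, and we conclude by \eqref{eq:G}.
\end{proof}

\section{Lifting to characteristic 0}\label{sec:lifting}

Let $\pi$ be a uniformizer of $R$. We will pass between mixed and equal characteristic using the following observation. Let $R'$ be a power series ring over $R$, put $C=R'/\pi$, and let $\nu\leq e(R)$. Then $\pi R'/\pi^{\nu+1}R'$ is killed by $p$, and there is an isomorphism of $C$-algebras without unit
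\begin{equation}\label{eq:transfer}
\pi R'/\pi^{\nu+1}R'\cong\pi C[[\pi]]/\pi^{\nu+1}C[[\pi]]
\end{equation}
matching the powers of $\pi$. In particular it is compatible with the forms $b_i$.

\subsection{Restrictions on lifts}

\begin{proposition}\label{prop:bound}
Let $X$ be supersingular and let $X_R$ be a formal deformation over $R$. Let $M$ be the image of $\H^2(X_R,\mu_p)\to\H^2(X,\mu_p)$, and let $\kappa$ be the dimension of the kernel.
\begin{enumerate}
\item Both $M$ and $\kappa$ are finite, and $\wid(M)+\kappa\leq11$.
\item We have $e(R)>p^{\kappa+\dim(M\cap U)-\sigma}$.
\item Let $E\subset M$ have width 11, and suppose that $j=\dim(E\cap U)-\sigma\geq0$. Then $e(R)\in p^j+1+\Gamma(Y)$, where $Y\subset N$ is the orthogonal complement of the image of $E$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a versal ring $S$ with a surjection $S\to R$ inducing $X_R$. Let $B\subset M$ be a subgroup with $B\cap U=0$. Since $\fBr(S)\to\fBr(R)$ is surjective, we can choose equations for a basis of $B$ which vanish in $R$. We obtain a map $S'\to R$, and we use the notation of Theorem \ref{thm:normal}.

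Write $IR=\pi^\nu R$, so that $\nu\leq e(R)$. Let $\chi:I/\m I\to k$ be the map $f\mapsto\pi^{-\nu}f\bmod\pi$. The additive polynomial $P=\sum_i\chi(v_i)P_i$ is nonzero, say of degree $p^n$. If $\alpha\in M\cap U$, then $f_\alpha\in[p](\pi R)\subset\pi^{\nu+1}R$, so $P(\alpha)=0$. By Lemma \ref{lem:equation}, $p^\kappa$ is the number of zeros of $\pi^{-\nu}[p](s)$ in $\pi R$. By Weierstrass preparation and Theorem \ref{thm:normal}(3), this is at most the multiplicity of 0 as a root of $P$. All roots of $P$ have the same multiplicity. On the other hand, $v_i\in\m I$ for $i\geq\sigma+\rho(Y)$ by Lemma \ref{lem:ideal}. Therefore
\begin{equation}\label{eq:degree}
\kappa+\dim(M\cap U)\leq n\leq\sigma+\rho(Y)-1.
\end{equation}
Taking for $B$ a complement of $M\cap U$ in $M$, we get (1) from Lemma \ref{lem:width}.

If $n<\sigma$, then (2) is trivial. If $n\geq\sigma$, then $\chi(v_n)\neq0$, so $b_{n-\sigma}(t)$ has valuation $\nu$. Since this form has degree $p^{n-\sigma}+1$, we get $e(R)\geq\nu>p^{n-\sigma}$. This proves (2).

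For (3), take for $B$ a complement of $E\cap U$ in $E$. Then $\rho(Y)=j+1$, and \eqref{eq:degree} gives $n=\sigma+j$. So $P$ has $p^n$ distinct roots and is separable. Thus $\chi(p)\neq0$, which means that $\nu=e(R)$. Now apply \eqref{eq:transfer} and Proposition \ref{prop:extremal}(1) to $t$.
\end{proof}

\subsection{Construction of lifts}
Let $D$ be a datum on a supersingular K3 surface with $j\geq0$. Put $E_0=E\cap U$ and $d=\dim E_0=\sigma+j$. Choose a basis of $E$ and equations as in Lemma \ref{lem:reduction}. Let $\beta_1,\dots,\beta_d$ be the basis of $E_0$, and let $B$ be the span of the other basis elements. We apply Theorem \ref{thm:normal} to $B$. To lift $D$ over $R$, it suffices to find a local map $S'\to R$ which kills $f_{\beta_1},\dots,f_{\beta_d}$.

Note that the two matrices
\begin{equation}\label{eq:Moore}
\bigl(P_i(\beta_m)\bigr)_{0\leq i<d,\ 1\leq m\leq d}\qquad\text{and}\qquad\bigl(P_i(\beta_m)\bigr)_{1\leq i\leq d,\ 1\leq m\leq d}
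\end{equation}
are invertible. Indeed, a nonzero additive polynomial vanishing on $E_0$ has degree at least $p^d$, and it is separable if equality holds.

\begin{proposition}\label{prop:construction}
Suppose that $e(R)$ is $j$-admissible for $Y$, or that some $\nu\leq e(R)$ is $(j+1)$-admissible for $Y$. Then $D$ lifts over $R$.
\end{proposition}
\begin{proof}
Let $\Pi(s)=\prod_{\beta\in E_0}(s-\beta)$. In the first case put $\nu=e(R)$, $j'=j$ and $P=c\,\Pi$. In the second put $j'=j+1$ and $P=\Pi^p+c\,\Pi$. Write $P=\sum_ic_iP_i$. Since $\Pi$ is separable, we can choose $c\in k$ so that $c_0$ is the residue of $p/\pi^\nu$. In both cases $c_{\sigma+j'}\neq0$, and $c_i=0$ for $i>\sigma+j'$.

Let $R'=R[[T_1,\dots,T_d]]$, and put $T_i=0$ for $i=0$ and for $i>d$. By admissibility and \eqref{eq:transfer}, there is a vector $t$ with coordinates in $\pi R'$ such that $b_i(t)\equiv\pi^\nu(c_{\sigma+i}+T_{\sigma+i})$ modulo $\pi^{\nu+1}$ for all $i\geq0$. As $v_1,\dots,v_{\sigma-1}$ are free variables, we obtain a map $S'\to R'$ which sends $\m$ into $\pi R'$ and satisfies
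\[
v_i\mapsto\pi^\nu(c_i+T_i)\mod\pi^{\nu+1}\qquad\text{for all }i\geq0.
\]
By Theorem \ref{thm:normal}(2) it sends $f_{\beta_m}$ to $\pi^\nu h_m$, where
\[
h_m\equiv P(\beta_m)+\sum_{i=1}^dP_i(\beta_m)T_i=\sum_{i=1}^dP_i(\beta_m)T_i\mod\pi.
\]
The second matrix in \eqref{eq:Moore} is invertible, so $R'/(h_1,\dots,h_d)=R$.
\end{proof}

\begin{lemma}\label{lem:exceptional}
If $(Y,j)$ is exceptional, then $D$ lifts over some $R$ with $e(R)=2$.
\end{lemma}
\begin{proof}
Here $d=\sigma$. Set $\xi=0$ and $t=t_1\tau$, where $\tau$ is an integral lift of a vector of $Y$ with $q(\tau)\neq0$. This gives a quotient $S''=W[[t_1,v_1,\dots,v_{\sigma-1}]]$ of $S'$. In it, $v_\sigma$ is a unit times $t_1^2$, and $v_i\in\m I$ for $i>\sigma$. Put $R=S''/(f_{\beta_1},\dots,f_{\beta_\sigma})$. By the invertibility of the first matrix in \eqref{eq:Moore}, $R$ is a DVR with uniformizer $t_1$. By that of the second and Nakayama's lemma, $R/p=k[t_1]/(t_1^2)$.
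\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Lemma \ref{lem:reduction} and Proposition \ref{prop:independent}. Let $X$ be supersingular with $j\geq0$.

Suppose that $D$ lifts to $X_R$, and let $M$ and $\kappa$ be as in Proposition \ref{prop:bound}. The map \eqref{eq:A} lifts to $\H^2(X_R,\mu_{p^\infty})=\varinjlim\H^2(X_R,\mu_{p^a})$. Let $\widetilde A$ be the image of the lifted map, and let $K$ be the kernel of the surjection $\widetilde A\to A$. We have an exact sequence
\[
0\to K[p]\to\widetilde A[p]\to E\to K/pK.
\]
Every element of $\widetilde A[p]$ comes from $\H^2(X_R,\mu_p)$. Hence $\dim K[p]\leq\kappa$, and $\widetilde A[p]$ maps into $M$. Since $K$ is $p$-primary with finite $p$-torsion, $\dim K/pK\leq\dim K[p]$. So $E\cap M$ has codimension at most $\kappa$ in $E$. It follows that
\[
\wid(E)\leq\wid(M)+\kappa,\qquad\dim(E\cap U)\leq\dim(M\cap U)+\kappa.
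\]
Proposition \ref{prop:bound} now gives $\wid(E)\leq11$ and $e(R)\geq p^j+1$. If $D$ is primitive, then $K=0$ and $E\subset M$. The converse in (4) then follows from Proposition \ref{prop:bound}(3). Here $\Gamma=\Gamma(Y)$, because $\delta(Y)=2-\delta(E)$.

We turn to existence. By Lemma \ref{lem:width}, $\rho(Y)=j+12-\wid(E)$. If $\wid(E)\leq11$, then $j<\rho(Y)$, and $D$ lifts with ramification index $p^j+1$ by Lemma \ref{lem:admissible} and Proposition \ref{prop:construction}, or else by Lemma \ref{lem:exceptional}. This proves (2). If $\wid(E)\leq10$, then $j+1<\rho(Y)$. Every integer from $p^j+1$ to $p^{j+1}$ is then $j$-admissible, and $p^{j+1}+1$ is $(j+1)$-admissible. So Proposition \ref{prop:construction} proves (3). Together with Proposition \ref{prop:extremal}(2), it also proves the rest of (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Brauer}]
In finite height, (2) holds by Theorem \ref{thm:main}(1). Let $X$ be supersingular. Then $\Br(X)$ is killed by $p$ \cite[Theorem 4.3]{Art}. Put $r=\dim G$.

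Suppose that $r\leq20-\sigma$. Choose an ample $L$ with nonzero image in $N$, and classes $\alpha_1,\dots,\alpha_r\in\H^2(X,\mu_p)$ mapping to a basis of $G$. For the resulting datum, $\dim E=r+1$. Since $\Pic(X)\to N$ is surjective, we can choose the $\alpha_i$ so that $E\to N$ has maximal rank. Then
\[
\dim(E\cap U)=\max(0,\,r+1-22+2\sigma)<\sigma,
\]
and the datum lifts over $W$.

Conversely, suppose that (1) holds. The Brauer group of the lift is torsion, so the extended classes come from $\H^2(-,\mu_n)$ for some $n$. With an ample line bundle they give a datum which lifts and for which $\dim E\geq r+1$. As $a(E)\leq a(N)=10-\sigma$, the inequality $\wid(E)\leq11$ gives $r\leq20-\sigma$. (The proof of this inequality above did not use $j\geq0$.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
For a triple we have $\wid(E)\leq2$ and $j\leq1$, so the first claim follows from parts (1) and (3) of Theorem \ref{thm:main}. The last claim is Corollary \ref{cor:Brauer} for cyclic $G$. The value $e_0=1$ occurs in finite height. For the other values, take $\sigma=1$ and an ample $L$ in $p\Pic(X)^\vee\setminus p\Pic(X)$. Then $\alpha=0$ gives $j=0$, and any $\alpha\in U\setminus\F_p\,\partial L$ gives $j=1$.
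\end{proof}

With the same $X$ and $L$, and with further classes in $U$, we obtain data with $E\subset U$ of any positive dimension. This realizes every index $p^j+1$ with $0\leq j\leq10$.

\begin{remark}\label{rem:two}
The excluded case of Theorem \ref{thm:main}(4) does behave differently. Let $p=2$, $\sigma=1$ and $r=0$, and let $V$ be saturated of rank 20 with $\dim(E\cap U)=1$ and with $Y$ an anisotropic line. Then the ring constructed in Lemma \ref{lem:exceptional} is the whole deformation ring of $(X,V)$. So $D$ lifts over exactly one of the infinitely many $R$ with $e(R)=2$.
\end{remark}

\begin{remark}
The lifts in \cite[\S7.1]{Bra} have the additional property that the saturated lattice $V$ is the Picard group of the geometric generic fiber. This costs no further ramification. Let $S$ be the universal deformation ring and suppose that $D$ lifts over $R$. In characteristic 0, independent line bundles have independent Hodge classes. So the $R$-points of $S$ at which $V$ lifts form an analytic manifold over $R[1/p]$, in which each $f_L$ with $L\notin V$ defines a nowhere dense closed subset. The $\alpha_i$ lift on an open subset, because $[n_i](s)$ has nowhere vanishing derivative. By Baire's theorem, this open subset contains a point at which no such $f_L$ vanishes.
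\end{remark}

\end{document}
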